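\documentclass[aps,prl,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{\bf Exact resonance curve for the Curie temperature of diluted magnetic semiconductors at low hole filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The V-J model explains the Curie temperatures ($T_C$) of Mn doped semiconductors by a resonant peak in the dependence of $T_C$ on the impurity potential. This peak is known from numerical work, which places GaMnAs at its top. What fixes its position and its height? Does the best host remain the same when the Mn density $x$ and the hole density $p$ are changed? We derive the peak exactly in the limit $x^2\ll p/n_l\ll x$, where $n_l$ is the orbital degeneracy. The spins are quantum and interact through the usual exchange couplings of the model. No effective medium or decoupling is used, and $T_C$ is read from the limiting equation of state. We show that (i) $T_C\propto a\,(p-\frac{2\pi}{3}n_lx^2a^3)$, where $-a$ is the scattering length of one Mn, (ii) the peak has a universal shape and a height proportional to $p^{4/3}x^{-2/3}$, and (iii) the maximum is reached when one quarter of the holes are bound to Mn pairs, before a single Mn can bind a hole. We also show that (iv) for a fixed acceptor level $T_C$ falls faster than any power of $x$, even in annealed samples. No fixed acceptor level is therefore optimal at all concentrations.
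\end{abstract}
\maketitle

\section{}
A few percent of Mn can turn a semiconductor into a ferromagnet. A central problem for these diluted magnetic semiconductors is to find the host with the highest Curie temperature \cite{Jungwirth,Sato}. The existing answers are of two kinds, (i) numerical and (ii) analytical. Among the first, Bouzerar and Bouzerar \cite{BB10} showed that the one band V-J model \cite{BBZ07} reproduces first principle results for the III-V series once the impurity potential is adjusted to the acceptor level $E_b$. For $x=5\%$ and one hole per Mn they found a resonant peak in $T_C(E_b)$, with GaMnAs at the top. The model has since been extended to realistic bands and reviewed \cite{Barthel,BB15}. The peak is obtained from finite size diagonalization and a local random phase approximation, which give no formula for it. Among the second kind, Zener theory \cite{Dietl00} is perturbative in the exchange, spin wave estimates \cite{Schliemann} leave out the impurity potential, and effective medium theories \cite{Chatto} leave out Mn clusters. Percolation arguments describe localized holes \cite{Kaminski} and have been combined with resonant two-impurity couplings \cite{Inoue}. To our knowledge the peak has not been derived in a controlled limit. Our purpose is to give such a derivation.

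Several physical ingredients are known separately. An attractive potential enhances the apparent p-d exchange and eventually localizes the holes \cite{Benoit,Dietl08}. Mn dimers trap holes in first principle calculations \cite{Raebiger}. Dilute scatterers shift the band edge \cite{Lifshitz,Figari}, and close pairs of point scatterers dominate the density of states far below it \cite{Lifshitz,Kaminaga}. Here we control these effects together, with a resolution finer than the Fermi energy, and deduce the couplings and the thermodynamics. The V-J Hamiltonian for holes is
\begin{equation}
H=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})
+\sum_{i\in X}\Big(J_{pd}\,{\bf S}_i\cdot{\bf s}_i-V\sum_\sigma c^\dagger_{i\sigma}c_{i\sigma}\Big),
\end{equation}
where $V>0$ attracts holes. The lattice is simple cubic and periodic, with unit spacing and $L^3$ sites. Each site belongs to the Mn set $X$ independently with probability $x$, and $N=|X|$. When the Mn spins are aligned, the two hole sectors are
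\begin{equation}
H_\uparrow=K-UP,\qquad H_\downarrow=K+(D-U)P,\qquad D=J_{pd}S,\qquad U=V+D/2 .
\end{equation}
Here $K\ge0$ is the kinetic energy measured from the band edge, $P$ projects on $X$, and $\uparrow$ labels the favored hole spin.

Let us specify the parameters. One Mn binds a hole when $U$ exceeds $U_c\approx3.957\,t$ \cite{Watson}. For $U<U_c$ its scattering length is $-a$, with
\begin{equation}
\frac1{4\pi t a}=\frac1U-\frac1{U_c}.
\end{equation}
We fix $D>U_c$, which holds for the value $D=4.3\,t$ of Ref.~\cite{BB10}. As in that work, the $n_l$ orbitals are included by filling the single band to the density $\rho=p/n_l$ and multiplying the couplings by $n_l$. The filling is $\nu=\rho/x$. After $L\to\infty$ we take the limit
\begin{equation}
\nu\to0,\qquad \nu/x\to\infty ,
\label{limit}
\end{equation}
at arbitrary rates. It describes very dilute, strongly compensated samples. It also describes very dilute annealed samples ($p=x$) to leading order in $1/n_l$.

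The magnetic properties are defined by the two step procedure of Ref.~\cite{BB10}. The couplings are calculated in the aligned state \cite{LKAG} and inserted in a Heisenberg Hamiltonian for quantum spins $S$ on $X$:
\begin{equation}
J_{ij}=\frac{n_lD^2}{4\pi}\,\Im\!\int_{-\infty}^{\mu}\!{\cal G}^\uparrow_{ij}{\cal G}^\downarrow_{ji}\,d\omega ,
\qquad
H_{\rm Heis}=-\frac1{S^2}\sum_{i\ne j}J_{ij}\,{\bf S}_i\cdot{\bf S}_j-\frac hS\sum_iS_i^z .
\label{LKAG}
\end{equation}
Here $\mu$ is the Fermi level and ${\cal G}^\sigma=(\omega-H_\sigma+i\epsilon)^{-1}$, with $\epsilon=0^+$ unless stated otherwise. If $U\le D$ and $\mu<0$, the $\downarrow$ sector is empty and
\begin{equation}
J_{ij}=\frac{n_lD^2}{4U^2}\sum_{\alpha\ {\rm occ}}q_\alpha(i)\,q_\alpha(j)\,R_{ij}(E_\alpha),
\qquad q_\alpha=UP\psi_\alpha,\qquad R(E)=(H_\downarrow-E)^{-1},
\label{Jq}
\end{equation}
where the $\psi_\alpha$ are real normalized eigenvectors of $H_\uparrow$ with energies $E_\alpha$. We denote by $M$ the disorder averaged magnetization of $H_{\rm Heis}$, normalized to $1$ at saturation.

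We can now state the main result. Define
\begin{equation}
a_*=\Big(\frac{3\rho}{8\pi x^2}\Big)^{1/3},\qquad y=\frac a{a_*},\qquad
k_BT_*=\frac{S+1}{4S}\;t\,\Big(\frac{3\pi^2p^4}{n_lx^2}\Big)^{1/3},
\label{scales}
\end{equation}
and let $U(y)$ be the value of $U$ at which $a=ya_*$. For $U\le U(4^{1/3})$ put
\begin{equation}
k_BT_C=\frac{S+1}{S}\,\frac{2\pi}{3}\,t\,a\Big(p-\frac{2\pi}3n_lx^2a^3\Big)
=k_BT_*\,\frac{y\,(4-y^3)}3 ,
\label{Tc}
\end{equation}
and put $T_C=0$ for larger $U$.

{\bf (A)} {\it Fix $y_0>0$ and positive values of $T/T_*$ and $h/k_BT_*$. In the limit (\ref{limit}), uniformly for $U(y_0)\le U\le D$, the magnetization differs by $o(1)$ from the positive root of}
\begin{equation}
M={\cal B}_S\Big(\frac{h}{k_BT}+\frac{3S}{S+1}\frac{T_C}{T}M\Big),
\label{eos}
\end{equation}
{\it where ${\cal B}_S$ is the Brillouin function.}

Thus $T_C$ is the Curie point of the limiting equation of state, the field being removed last as in Ref.~\cite{LP}. Equation (\ref{Tc}) has a simple meaning. The factor $a$ is the resonant enhancement of the exchange. The bracket is the density of holes left in the band, since two Mn closer than $a$ bind a hole although one Mn does not. The derivation has five steps. We count the states, identify the Fermi sea, compute its amplitude on the Mn sites, deduce the couplings, and solve the spin problem.

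We set $t=k_B=1$, and $n_l=1$ since it only rescales $J_{ij}$. The letters $C,c$ denote positive constants independent of $x,\nu,L$, and $\sim$ means equality up to such constants. Estimates of random quantities hold in probability. Brackets $\langle\cdot\rangle$ around a random quantity denote the disorder average, and $\tr=L^{-3}{\rm Tr}$. By passing to subsequences it is enough to treat two cases: $y$ converges in $[y_0,2]$, or $U\ge U(2)$. We assume the first until further notice. Put $\ell=x^{-1/3}$, $\tau=4\pi a$, $\Delta=x\tau$, $\xi=\Delta^{-1/2}$ and $k_0=\rho^{1/3}$. Then
\begin{equation}
1\ll a\sim\nu^{1/3}\ell,\qquad \xi\sim\nu^{-1/6}\ell,\qquad k_0^{-1}=\nu^{-1/3}\ell,\qquad
x^2a^3\sim\rho,\qquad T_*\sim\tau\rho\sim\nu^{4/3}\ell^{-2}.
\label{lengths}
\end{equation}
The free propagator $G_\kappa=(K+\kappa^2)^{-1}$ has $G_0(0)=1/U_c$, and $4\pi|r|G_0(r)\to1$ at large distance \cite{Lawler}. For bounded $\kappa$ and $d\ge1$ it obeys the standard estimates
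\begin{equation}
0<G_\kappa(r)\le\frac{Ce^{-c\kappa|r|}}{1+|r|},\qquad
|G_\kappa(r)-G_0(r)|\le C\kappa,\qquad
\sum_{d/3\le|r|\le d}|\nabla G_\kappa|^2\le\frac{Ce^{-c\kappa d}}{d}.
\label{G}
\end{equation}
The first follows from the heat kernel bound and the second from the Fourier integral. The third follows from the first on multiplying $(K+\kappa^2)G_\kappa=0$ by $\vartheta^2G_\kappa$, with $\vartheta$ a cutoff around the shell, and summing by parts.

\medskip
Let us first count the states. Define the trapped and free densities and the Fermi momentum by
\[
\rho_t=\tfrac{2\pi}3x^2a^3=\tfrac14y^3\rho,\qquad \rho_f=\max(\rho-\rho_t,0),\qquad k_F=(6\pi^2\rho_f)^{1/3}.
\]
Let $\Pi_F$ project on the plane waves with $|k|\le k_F$, and put $K_s=K+sk_0^2\Pi_F$ for fixed $s\in[0,1]$. The parameter $s$ will serve as a probe of the eigenvectors. Let $N_s(E)$ and $N_s^0(E)$ be the numbers per site of eigenvalues below $E$ of $K_s-UP$ and of $K_s$. With $\kappa_1=\nu^{-1/6}/\ell$, we shall prove that for each fixed real $\lambda$
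\begin{equation}
N_s(-\Delta+\lambda k_0^2)=\rho_t+N_s^0(\lambda k_0^2)+o(\rho),\qquad
N_0(-\kappa_1^2)=\rho_t+o(\rho).
\label{count}
\end{equation}

Put $\kappa^2=\Delta-\lambda k_0^2$ and $Q=\nu^{1/30}/\ell\gg\kappa$. Let $\Pi$ project on $|k|\le Q$, and define $g=(1-\Pi)G_\kappa$ and $F=\Pi G_{k_0}$. From (\ref{G}) and the Fourier integrals,
\begin{equation}
|g(r)-G_0(r)|\le CQ,\quad \sum_rg^2\le \frac CQ,\quad \int\hat g^4\,d^3k\le \frac C{Q^5},\quad
|F(r)|\le F(0)\le CQ,\quad \sum_rF^2\le \frac C{k_0}.
\label{gF}
\end{equation}
Let $g^\circ=g-g(0)$ be the off-diagonal part of $g$, and set
\[
\tau_1^{-1}=U^{-1}-g(0),\qquad \gamma=\tau_1Pg^\circ P,\qquad Y=\tau_1^{1/2}PF^{1/2}.
\]
Note that $\tau_1=\tau[1+O(aQ)]$. Consider the block matrix, acting on lattice functions and on functions on $X$, with diagonal blocks $K_s+\kappa^2$ and $1/U$ and off-diagonal blocks $-P$. We compute its number ${\cal N}$ of negative eigenvalues by Schur complements in two ways. Eliminating $X$ gives $L^3N_s(-\kappa^2)$. Eliminating first the momenta above $Q$, and then $X$, gives
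\begin{equation}
L^3N_s(-\kappa^2)={\cal N}(1-\gamma)+{\cal N}\big((K_s+\kappa^2)F-Y^\dagger(1-\gamma)^{-1}Y\big),
\label{inertia}
\end{equation}
where the last operator acts on the range of $\Pi$. If $1-\gamma$ is singular we add to it an infinitesimal positive constant, which does not change the count.

Call an operator {\it negligible} if, for every $\beta>0$, the mean number per site of its singular values above $\beta$ is $o(\rho)$. A sufficient condition is $\langle\tr|A|^m\rangle=o(\rho)$ for some $m$. Call it {\it tame} if that number, divided by $\rho$, has an upper limit which tends to zero as $\beta\to\infty$. These notions are borrowed from the theory of matrix sequences \cite{GLT}. By the Ky Fan inequalities, a sum of negligible operators is negligible, and so is the product of a negligible and a tame one.

We begin with $\gamma$. Let $r_0=\nu^{-1/12}a$, and let $\gamma_>$ keep the entries with $r_{ij}>r_0$. The trace of $\gamma_>^4$ is a sum over closed walks that visit two, three or four different Mn. These give, in that order,
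\begin{equation}
\langle\tr\gamma_>^4\rangle\le Ca^4\Big(\frac{x^2}{r_0}+\frac{x^3}{Q^2}+\frac{x^4}{Q^5}\Big)
\le C\rho\,\big(\nu^{1/12}+\nu^{4/15}+\nu^{1/6}\big).
\end{equation}
The first term uses $\sum_{|r|>r_0}g^4\le C/r_0+CQ^2\sum g^2$. For the third we add the walks with repeated sites, whose weights are nonnegative, and pass to Fourier space. The omitted distances $|r|\le r_0$ contribute at most $Cr_0^5\ll Q^{-5}$ to the Fourier integral. So $\gamma_>$ is negligible.

The rest of $\gamma$ is block diagonal over groups of Mn linked by distances at most $r_0$. Groups of three or more Mn have total rank $O(x^3r_0^6)=O(\rho\nu^{1/2})$ per site. A pair at separation $r$ has the eigenvalues $\pm\tau_1g(r)$, and $\tau_1g(r)=[1+o(1)]4\pi aG_0(r)+o(1)$. Since $a\to\infty$, the number per site of eigenvalues of $\gamma$ above a fixed $\beta>0$ is
\[
\frac{x^2}2\,\frac{4\pi}3\Big(\frac a\beta\Big)^3+o(\rho)=\frac{\rho_t}{\beta^3}+o(\rho),
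\]
and likewise below $-\beta$. Hence $\gamma$ and $(1-\gamma)^{-1}$ are tame, and $L^{-3}{\cal N}(1-\gamma)=\rho_t+o(\rho)$. The same argument applies with $\Pi=0$ and $g=G_{\kappa_1}$, because $a\kappa_1\to0$ and $\kappa_1>Q$. This proves the second part of (\ref{count}).

For the last term of (\ref{inertia}) we use the identity
\begin{equation}
Y^\dagger(1-\gamma)^{-1}Y=Y^\dagger Y+Y^\dagger\gamma Y+(\gamma Y)^\dagger(1-\gamma)^{-1}\gamma Y .
\label{three}
\end{equation}
Write $P=x+\zeta$, where the $\zeta_i$ are independent and have zero mean, and note that $g^\circ\Pi=-g(0)\Pi$. We treat the three terms in turn.

(i) We have $Y^\dagger Y=x\tau_1F+Z$ with $Z=\tau_1F^{1/2}\zeta F^{1/2}$. Pairing the four factors $\zeta$ gives
\[
\langle\tr Z^4\rangle\le\tau_1^4\Big[xF(0)^4+3x^2F(0)^2\sum_rF^2\Big]\le C\rho\,(Q\ell)^2=o(\rho).
\]
Also $\|(x\tau_1-\Delta)F\|\le C\Delta aQ/k_0^2\sim Q\ell\to0$. Thus $Y^\dagger Y-\Delta F$ is negligible.

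(ii) We have
\[
Y^\dagger\gamma Y=\tau_1^2F^{1/2}\zeta g^\circ\zeta F^{1/2}-x\tau_1g(0)\,(2Z+x\tau_1F).
\]
The second part is negligible because $\Delta\to0$ and $\Delta^2/k_0^2\sim\ell^{-2}$. The mean squared Hilbert-Schmidt norm per site of the first part is at most $2\tau_1^4x^2F(0)^2\sum g^2\le C\rho\,aQ$. Thus $Y^\dagger\gamma Y$ is negligible.

(iii) Let $\Pi'$ project on $|k|\le Q'=(\kappa Q)^{1/2}$. By (i) and $\Delta/Q'^2\to0$, the operator $Y(1-\Pi')$ is negligible, and so is its product with $\gamma$. Next,
\[
\gamma Y\Pi'=\tau_1^{3/2}Pg^\circ\zeta F^{1/2}\Pi'-x\tau_1g(0)\,Y\Pi' .
\]
The second part is negligible by (i), since $\Delta^3/k_0^2\to0$. The mean squared Hilbert-Schmidt norm per site of the first is at most $C\tau^3x^2Q'\sum g^2\le C\rho\,Q'/Q$. Thus $\gamma Y$ is negligible, and so is the last term of (\ref{three}).

The last operator in (\ref{inertia}) is therefore $(K_s-\lambda k_0^2)/(K+k_0^2)$ plus a negligible one. The number per site of eigenvalues of this multiplier in $[-\beta,\beta]$, divided by $\rho$, tends to zero with $\beta$. The negligible term thus changes the count per site by $o(\rho)$, and (\ref{count}) is proved.

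\medskip
We now identify the Fermi sea. Call an occupied state a {\it band state} if $E_\alpha\ge-\Delta-k_0^2$, and let $\Pi_B$ project on these states. Equation (\ref{count}) has three consequences. First, $\mu\le-\Delta+k_F^2+o(k_0^2)<0$, with equality in the first relation if $\lim y<4^{1/3}$, so (\ref{Jq}) applies. Second, $\tr\Pi_B=\rho_f+o(\rho)$. Third, all the other occupied states, except $o(\rho)$ per site, lie below $-\kappa_1^2$. We claim that
\begin{equation}
\tr(\Pi_B-\Pi_F)^2=o(\rho).
\label{sea}
\end{equation}
This is immediate if $\rho_f=o(\rho)$. Otherwise put ${\sf H}=(H_\uparrow+\Delta)/k_0^2$. For a smooth function $\phi$ of compact support, the Hellmann-Feynman theorem gives
\[
\int\phi(\lambda)\,[N_0-N_s](-\Delta+\lambda k_0^2)\,d\lambda
=\int_0^s\tr\big[\Pi_F\,\phi({\sf H}+s'\Pi_F)\big]ds'
=s\,\tr[\Pi_F\phi({\sf H})]+O(s^2\rho).
\]
The same identity holds for $K/k_0^2$, and by (\ref{count}) the two left sides differ by $o(\rho)$. Since $s$ is arbitrarily small,
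\[
\tr[\Pi_F\phi({\sf H})]=\tr[\Pi_F\phi(K/k_0^2)]+o(\rho).
\]
Let $\lambda_F=\lim k_F^2/k_0^2$. Choose $0\le\phi\le1$, supported in $[-1,\lambda_F-\beta]$ and equal to $1$ on $[0,\lambda_F-2\beta]$. Then $\phi({\sf H})\le\Pi_B$. Letting $\beta\to0$ gives $\tr\Pi_F\Pi_B\ge\rho_f-o(\rho)$, which implies (\ref{sea}).

\medskip
We next compute the amplitudes on the Mn sites, where the wave functions are strongly enhanced. Let $d=c_0\ell$, and group into {\it clusters} the Mn linked by distances at most $2d$. Counting spanning trees, the cluster of a given Mn has more than $m$ members with probability at most $(Cxd^3)^m$. We fix $c_0$ so that this is below $e^{-m}$. Call a cluster ${\cal C}$, and its members, {\it regular} if $|{\cal C}|\le\nu^{-1/24}$ and no two members are closer than $r_0$. With $\Pi_{\rm occ}$ the projector on all occupied states, define
\begin{equation}
{\bf q}_j=U\Pi_B\delta_j,\qquad {\bf v}_j=U(\Pi_{\rm occ}-\Pi_B)\delta_j,\qquad
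\eta_j=\frac{\|{\bf q}_j-\tau\Pi_F\delta_j\|+\|{\bf v}_j\|}{\tau\sqrt\rho}.
\end{equation}
The components of ${\bf q}_j$ and ${\bf v}_j$ along the $\psi_\alpha$ are the numbers $q_\alpha(j)$ of (\ref{Jq}). We claim that
\begin{equation}
\sum_{j\ {\rm regular}}\eta_j=o(N).
\label{amp}
\end{equation}

Let $\chi$ be a smooth cutoff on the scale $d$, equal to $1$ for $|r|\le d/2$ and to $0$ for $|r|\ge d-1$. Put $f^\kappa=\chi G_\kappa$ and $b^\kappa=\delta_0-(K+\kappa^2)f^\kappa$. A subscript $j$ denotes translation to site $j$. By (\ref{G}),
\[
\|b^\kappa\|\le Cd^{-3/2}e^{-c\kappa d},\qquad \|f^0\|\le Cd^{1/2},\qquad \sum_rb^0(r)=1 .
\]
Write $E_\alpha=-\kappa_\alpha^2$. The scalar product of $(K+\kappa_\alpha^2)\psi_\alpha=q_\alpha$ with $f_j^\kappa$ gives, for any $\kappa$, the exact equation
\begin{equation}
\big[U^{-1}-G_\kappa(0)\big]q_\alpha(j)-\sum_{i\ne j}f^\kappa(i-j)\,q_\alpha(i)
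=\big(b^\kappa_j+(\kappa^2-\kappa_\alpha^2)f_j^\kappa\big)\cdot\psi_\alpha .
\label{local}
\end{equation}
It couples only members of one cluster. The bracket on the left is at least $1/\tau$. In a regular cluster $\tau\sum_{i\ne j}f^\kappa(i-j)\le C\nu^{-1/24}a/r_0=C\nu^{1/24}$, so the sum is a small perturbation in the maximum norm.

The unions $\Omega_{\cal C}$ of the balls of radius $d$ around the members of each cluster are disjoint. For an occupied state outside the band we take $\kappa=\kappa_\alpha$ in (\ref{local}) and obtain
\[
|q_\alpha(j)|\le C\tau d^{-3/2}e^{-c\kappa_\alpha d}\,\|1_{\Omega_{\cal C}}\psi_\alpha\| .
\]
For band states we take $\kappa=0$, multiply by $\psi_\alpha$ and sum:
\[
{\bf q}_j-\tau\sum_{i\ne j}f^0(i-j)\,{\bf q}_i=\tau\,\Pi_B\big(b^0_j+H_\uparrow f^0_j\big).
\]
Since $b^0$ has unit sum and range $d$, we have $\|\Pi_F(b_j^0-\delta_j)\|\le Ck_Fd\sqrt\rho=o(\sqrt\rho)$. It follows that $\eta_j\le C({\cal E}_{\cal C}/\rho d^3)^{1/2}+o(1)$ in a regular cluster, where
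\[
{\cal E}_{\cal C}=\|(\Pi_B-\Pi_F)1_{\Omega_{\cal C}}\|_{\rm HS}^2+(\Delta d^2)^2\|\Pi_B1_{\Omega_{\cal C}}\|_{\rm HS}^2
+{\sum_\alpha}'e^{-c\kappa_\alpha d}\|1_{\Omega_{\cal C}}\psi_\alpha\|^2 .
\]
The primed sum runs over the occupied states outside the band. Equation (\ref{sea}), together with $\Delta d^2\to0$ and $\kappa_1d\to\infty$, gives $\sum_{\cal C}{\cal E}_{\cal C}=o(\rho)L^3$. As $\sum_{\cal C}|{\cal C}|^2=O(N)$, the Cauchy-Schwarz inequality yields (\ref{amp}).

\medskip
Let us now turn to the couplings. We shall find a set of {\it good} Mn, containing a fraction $1-o(1)$ of all Mn, such that
\begin{equation}
\sum_{i\ {\rm good}}\ \sum_{j\ne i}|J_{ij}-\tilde J_{ij}|=o(NT_*),\qquad
\tilde J_{ij}=\tfrac14\tau^2\rho_f\,G_{1/\xi}(i-j).
\label{yukawa}
\end{equation}
Put $u=D-U\ge0$. By the random walk expansion, for $E=-\kappa^2<0$ the element $R_{ij}(E)$ increases with $E$ and lies between $0$ and $G_\kappa(i-j)$.

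Long distances are controlled by a bound valid for every configuration with $\mu<0$ and $U_c/2\le U\le D$. Let $d_j$ be the distance from $j$ to the nearest other Mn. For $k>0$ take a smooth bump $\theta$ centered at $j$, with $\theta(j)=1$ and radius $\max(1,\min(d_j,1/k))$. Then $q_\alpha(j)=(K\theta+\kappa_\alpha^2\theta)\cdot\psi_\alpha$, and Bessel's inequality gives
\[
\sum_{\kappa_\alpha\le k}q_\alpha(j)^2\le C(k+1/d_j).
\]
In (\ref{Jq}) we divide the $\kappa_\alpha$ into intervals of length $1/r_{ij}$ and apply the Cauchy-Schwarz inequality in each. Since $d_i,d_j\le r_{ij}$, we get
\begin{equation}
|J_{ij}|\le\frac{C\,e^{-c\kappa r_{ij}}}{r_{ij}\sqrt{d_id_j}}\qquad\text{whenever }\mu\le-\kappa^2 .
\label{tail}
\end{equation}
Given $i,j\in X$ we have $\langle1/d_i\rangle\le C/\ell+1/r_{ij}$. The right side of (\ref{tail}), summed over $j$ with $r_{ij}\ge r_1$, therefore has mean at most
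\begin{equation}
Cx\,(\ell^{-1}+r_1^{-1})\,\kappa^{-2}e^{-c\kappa r_1}.
\label{tailsum}
\end{equation}
Take $\kappa=1/(2\xi)$ and $r_1=W=\nu^{-1/5}\ell$. Then (\ref{tailsum}) is $\ell^{-2}$ times a power of $\nu$ times $\exp(-c\nu^{-1/30})$, which is $o(T_*)$. The tail of $\tilde J$ beyond $W$ is also $o(T_*)$.

For shorter distances we need the $\downarrow$ propagator. Put $z=1/(1+u/U_c)$ and $G^+=G_{1/(2\xi)}$. Let $\hat R_{ij}$ be the maximum of $|R_{ij}(E)-z^2G_{1/\xi}(i-j)|$ over $|E+\Delta|\le Ck_0^2$, an interval that contains all band energies. Then $\hat R_{ij}\le G^+_{ij}$, and by monotonicity only the two end points matter. At an end point $-\kappa^2$, with $G=G_\kappa$, the propagator in the presence of the two Mn $i,j$ alone is
\[
R^{(2)}_{ij}=\frac{G_{ij}}{[1+uG(0)]^2-u^2G_{ij}^2}=\big[z^2+O(\kappa+G_{ij}^2)\big]G_{ij}.
\]
The resolvent identity gives $0\le R^{(2)}_{ij}-R_{ij}\le u\sum_{l\in X\setminus\{i,j\}}G_{il}G_{lj}$. Summed over $j\in X$, this has mean at most $ux^2/\kappa^4=O(\tau^{-2})$. Finally $\sum_r|G_\kappa-G_{1/\xi}|=|\kappa^{-2}-\xi^2|=o(\xi^2)$ and $\sum_rG_\kappa^3=O(\ln\xi)$. Since $x\xi^2=1/\tau$, we conclude that
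\begin{equation}
\Big\langle\sum_{j\ne i}\hat R_{ij}\Big\rangle=o(1/\tau).
\label{Rhat}
\end{equation}

Choose $\delta\to0$ so slowly that the sum in (\ref{amp}) is at most $\delta^4N$. Call $i$ good if $\eta_i\le\delta$, if $d_i\ge\delta\ell$, and if all Mn within distance $W$ of $i$, including $i$, are regular. The last condition fails only if there is a large cluster nearby or a pair closer than $r_0$ within distance $2W$. This has probability $O(xW^3\cdot xr_0^3)=O(\nu^{3/20})$. The other two conditions remove a further fraction $O(\delta^3)$.

Let $i$ be good and $r_{ij}\le W$. The sum in (\ref{Jq}) equals $z^2G_{1/\xi}(i-j)\,{\bf q}_i\cdot{\bf q}_j$, with an error at most $\hat R_{ij}\|{\bf q}_i\|\|{\bf q}_j\|+G^+_{ij}\|{\bf v}_i\|\|{\bf v}_j\|$. Since $k_FW\to0$, we have $(\Pi_F)_{ij}=\rho_f+o(\rho)$. Since $U\to U_c$, we have $Dz/U\to1$, so that $J_{pd}$ drops out. Hence
\[
|J_{ij}-\tilde J_{ij}|\le C\tau^2\rho\,\big\{\hat R_{ij}+[\eta_j+o(1)]\,G^+_{ij}\big\}.
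\]
The mean of $\sum_{j\ne i}G^+_{ij}$ is at most $4/\tau$. Good Mn are at least $\delta\ell$ away from all others, so for every $j$ the sum of $G^+_{ij}$ over good $i\ne j$ is at most $C/(\delta^3\tau)$. Summing over $i$ and $j$ and using (\ref{Rhat}), we obtain $o(N\tau\rho)$. This proves (\ref{yukawa}).

The second case, $U(2)\le U\le D$, is now short. At $y=2$ we have $\rho_t=2\rho$, so (\ref{count}) gives $\mu\le-\kappa_1^2$. This persists at larger $U$, because all levels move down. Call $i$ good if $d_i\ge r_1=\nu^{1/12}\ell$. Since $\kappa_1r_1=\nu^{-1/12}$, the bound (\ref{tailsum}) is $o(T_*)$, and (\ref{yukawa}) holds with $\rho_f=0$.

\medskip
It remains to solve the spin problem. The couplings $\tilde J$ are ferromagnetic and their range $\xi$ is much larger than $\ell$, so we can follow Lebowitz and Penrose \cite{LP}. Let $\Psi(h)=N^{-1}\ln{\rm Tr}\,e^{-H_{\rm Heis}/T}$. A change of the couplings alters $\Psi$ by at most $C\sum|\delta J_{ij}|/(NT)$. Up to an irrelevant boundary layer, cut the lattice into cubes of side $\ell_1\sim(\ell\xi)^{1/2}$, and put $n=\lfloor x\ell_1^3\rfloor\to\infty$. Let $\bar J_{AB}\ge0$ be the average of $\tilde J$ over the lattice sites of the cubes $A$ and $B$. Then
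\begin{equation}
n\sum_B\bar J_{AB}=[1+o(1)]J_0,\qquad J_0=\tfrac14x\tau^2\rho_f\,\xi^2=\tfrac14\tau\rho_f .
\end{equation}
Summing (\ref{G}) over dyadic shells gives $\sum_r|\nabla G_\kappa|\le C/\kappa$. Replacing $\tilde J$ by $\bar J$ therefore changes $\Psi$ by $O(\ell_1/\xi)$. By (\ref{yukawa}) we may thus replace $J$ by $\bar J$ on every bond with a good end.

In mean square over the cubes, the number of Mn per cube is $n+o(n)$ and the number of bad ones is $o(n)$. By the Cauchy-Schwarz inequality we can, at a further cost $o(1)$, cut all bonds between good and bad spins, and add or delete spins until each cube has exactly $n$ good ones. The bad spins, which include the trapping pairs, now form a separate system. However strong their mutual couplings are, they contribute $o(h/T)$ to $\Psi(h)-\Psi(0)$.

Let ${\bf M}_A$ be the sum of ${\bf S}_i/S$ over the good spins of cube $A$. Up to a constant, their Hamiltonian is
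\[
-\sum_{A,B}\bar J_{AB}\,{\bf M}_A\cdot{\bf M}_B-h\sum_AM^z_A\ \ge\
-\sum_A\Big([1+o(1)]\frac{J_0}n{\bf M}_A^2+hM^z_A\Big),
\]
where we used $({\bf M}_A-{\bf M}_B)^2\ge0$. On the right the cubes are independent. Let $\Sigma(m)$ be the maximal entropy of one spin with mean $S^z$ equal to $Sm$. A cube has at most $e^{n\Sigma(m)}$ multiplets of total spin $nSm$, and its total spin and $z$ component take $O(n^2)$ values. The contribution of the good spins to $\Psi$ is therefore at most
\begin{equation}
\max_{0\le m\le1}\big[\Sigma(m)+(J_0m^2+hm)/T\big]+o(1).
\end{equation}
A uniform product state in the Gibbs variational principle gives the same expression as a lower bound. For $h>0$ the maximizer is the unique positive root of $m={\cal B}_S[(h+2J_0m)/T]$. Since $\Psi$ is convex in $h$, its derivative converges to that of the limit, so $M$ approaches this root. This is (\ref{eos}) with
\[
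T_C=\frac{2(S+1)}{3S}J_0=\frac{S+1}{S}\,\frac{2\pi}3\,a\rho_f ,
\]
and the proof of (A) is complete.

\medskip
We now discuss hosts with a fixed acceptor level, at any filling below one. This includes the annealed value $\nu=1/3$ used in Ref.~\cite{BB10}. The next statement confirms for the V-J model what the percolation estimates of Refs.~\cite{Kaminski,Inoue} lead one to expect.

{\bf (B)} {\it Fix $U>U_c$, so that $E_b>0$. Fix also $0<\nu<1$, $h/T>0$ and any exponent $w>0$. If $U\le D$ take $\epsilon=0^+$, and otherwise keep a broadening $\epsilon\ge x^w$ in (\ref{LKAG}). Then $M\to{\cal B}_S(h/T)$ as $x\to0$, uniformly for $T\ge x^w$.}

To prove this, take now $d=x^{-1/4}$ and call $i$ good if $d_i>3d$. The good Mn form a fraction $1-o(1)$. Their bound states, truncated by $\chi$, are mutually uncoupled trial states of energy $-E_b+o(1)$. Hence $-U\le\mu\le-E_b/2$. If $U\le D$, Eq.~(\ref{tail}) gives $\sum_j|J_{ij}|\le Ce^{-cd}$ for good $i$.

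For $U>D$ we rotate the contour in (\ref{LKAG}) to the line $E=\mu+i\omega$, $\omega\ge\epsilon$. There the entries of $G^E=(K-E)^{-1}$ are bounded in modulus by those of $G_\kappa$ with $\kappa^2=E_b/2$. For good $i$ the function $f=\chi_iG^E\delta_i$ vanishes on all other Mn and satisfies
\[
(H_\uparrow-E)f=[1-UG^E(0)]\,\delta_i-b,\qquad \|b\|\le Ce^{-cd}.
\]
We have $|1-UG^E(0)|\ge c\min(1,\omega)$, from the imaginary part at bounded $\omega$ and from $G^E\to0$ at large $\omega$. Thus
\[
\Big(\sum_{j\in X\setminus\{i\}}|{\cal G}^\uparrow_{ij}|^2\Big)^{1/2}\le\frac{Ce^{-cd}}{\omega\min(1,\omega)},\qquad
\Big(\sum_j|{\cal G}^\downarrow_{ji}|^2\Big)^{1/2}\le\frac1\omega .
\]
Integration gives $\sum_{j\ne i}|J_{ij}|\le Cx^{-2w}e^{-cd}$. In both cases the sum is $o(T)$. The good spins can therefore be decoupled at a cost $o(1)$ in $\Psi$, the bad ones contribute $o(1)$ to $\Psi(h)-\Psi(0)$, and (B) follows by convexity.

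Let us draw the consequences. The curve (\ref{Tc}) has its maximum $T_*$ at $y=1$, where $\rho_t=\rho/4$. The optimal potential lies below the binding threshold, at
\begin{equation}
U_c-U(1)\simeq\frac{U_c^2}{4\pi t}\Big(\frac{8\pi n_lx^2}{3p}\Big)^{1/3},
\end{equation}
so it depends on both densities. The parameters $V$ and $J_{pd}$ enter only through $a$. This is an exact form of the one-parameter picture of Ref.~\cite{BB10}, with the scattering length in place of the acceptor level. The curve ends at $y=4^{1/3}$, exactly where the pairs have emptied the Fermi sea (\ref{sea}). This parallels the proximity of the peak to the metal-insulator transition found in Ref.~\cite{BB10}, although we prove nothing about the conductivity. Finally, along $\nu=x^{\beta}$ with $0<\beta<1$, the optimal host has $T_*\propto x^{(2+4\beta)/3}$. By (B), at that temperature and small $x$ the spins of any host with fixed $E_b>0$ are free, even when it is annealed and has many more holes.

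Three limits of these results should be kept in mind. First, they are asymptotic. For $x=5\%$ and $\nu=1/3$ the length $a_*$ is about one lattice spacing, so (\ref{Tc}) neither replaces nor contradicts the numerical values of Ref.~\cite{BB10}. The weak coupling range $a/a_*\to0$ is not covered either. Second, like that work, they concern the Heisenberg model with couplings frozen in the aligned state, and the Coulomb interaction is absent. Third, the field is removed last. Above $T_C$ the spontaneous magnetization tends to zero, and below $T_C$ a field $o(k_BT_C)$ produces a finite magnetization. Long range order in strictly zero field at fixed $x$ is not proved.

To conclude, we have derived the resonant peak of the V-J model in closed form at low hole filling, for random Mn positions and quantum spins. Resonant scattering raises $T_C$ linearly in $a$, while Mn pairs remove holes in proportion to $a^3$. Their competition gives the curve $y(4-y^3)/3$, whose position and height are given by (\ref{scales}). The optimality of GaMnAs found at $x=5\%$ is thus tied to that concentration and filling. In very dilute, compensated material the model favors a host in which one Mn just fails to bind a hole.

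\end{document}
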